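\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\SN}{sn} \DeclareMathOperator{\DN}{dn}
\DeclareMathOperator{\RE}{Re} \DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{The classification by nonlinear stability of the single travelling wave solutions to the Calogero-Degasperis-Fokas equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The travelling waves of the Calogero-Degasperis-Fokas equation are classified by the roots of a quartic. We show that these roots also decide nonlinear stability. Using the Schwarzian derivative of the profile, we reduce both the linearized equation and the second variation of a conserved functional to Lam\'e's equation. A periodic wave is orbitally stable under perturbations of every multiple period if and only if its quartic has no non-real root. For simple real roots the stability is uniform in the period and holds under localized perturbations. For non-real roots we find, for each multiple of the period, the exact threshold between stability and instability. All kinks and all exponentially decaying solitary waves are stable. The results hold for all real values of the coefficients.
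\end{abstract}

\section{Introduction}

Many exact solutions of the Calogero-Degasperis-Fokas (CDF) equation \cite{CD,F} have been found by expansion and symmetry methods (see \cite{MNW}, and \cite{GS} for a version in $2+1$ dimensions). Liu \cite{Liu} reduced its travelling waves to a quadrature with a quartic polynomial, and listed them according to the discrimination system of the quartic. Such a list does not say which waves survive a perturbation. We know of no stability result for these waves.

More is known for related equations. Higher conservation laws, used for multi-solitons in \cite{MS}, give the stability of periodic waves under perturbations of multiple period for the KdV, defocusing mKdV and defocusing NLS equations \cite{DK,DN,GP}. In \cite{GP} the second variation is written as a sum of squares. For the focusing mKdV equation, non-real roots of a quartic signal modulational instability \cite{BJK,CP}, and Ling and Sun \cite{LS} found thresholds for the stability of cnoidal waves under perturbations of multiple period. Our thresholds are the analogue of theirs. Bukieda and de Rijk \cite{BR} recently proved that KdV cnoidal waves are stable under localized perturbations. The Miura map from the CDF equation to the mKdV equation is real only when both exponential terms have nonpositive coefficients. For the other signs it produces complex solutions, to which these theorems do not apply.

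In this paper we extend the classification of \cite{Liu} to a classification by nonlinear stability, for all signs of the coefficients. There are two main tools. One is a reduction to Lam\'e's equation with real poles. The other is a pointwise identity which writes a conserved density as a quadratic form in the defects of the profile equation. Two borderline situations remain undecided, and they are stated after the Theorem.

\section{Classification of the bounded single travelling wave solutions by stability}

The CDF equation is
\[
u_t=u_{xxx}-\tfrac18u_x^3+(ae^u+be^{-u}+c)u_x,\qquad a,b,c\in\R .
\]
A moving frame removes $c$. With $u=2w$, $A=2a/3$ and $B=2b/3$ we get
\begin{equation}\label{cdf}
w_t=w_{xxx}-\tfrac12w_x^3+\tfrac32U(w)w_x,\qquad U(w)=Ae^{2w}+Be^{-2w}.
\end{equation}
As in \cite{Liu}, the travelling waves $w=\Phi(x+st)$ are given by
\begin{equation}\label{prof}
\Phi'^2=W(\Phi),\quad 2\Phi''=W'(\Phi),\qquad W=-U+\ell-2s,\quad \ell=c_1e^w+c_2e^{-w}.
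\end{equation}
Indeed, the identity
\begin{equation}\label{WW}
W''-W=2s-3U
\end{equation}
shows that nonconstant solutions of \eqref{prof} solve the third order profile equation, and $c_1,c_2$ can be fitted to any initial data of that equation. The function $v=e^\Phi$ satisfies
\[
v'^2=P(v)=-Av^4+c_1v^3-2sv^2+c_2v-B .
\]
If $ab\ne0$, every real wave defined on $\R$ is bounded, because $v$ can reach $0$ or $\infty$ only at a finite point.

Let $\Phi$ be real, bounded and nonconstant. Then $v$ moves between consecutive positive roots $v_1<v_2$ of $P$. Write
\[
P=(v-v_1)(v_2-v)S(v),\qquad S=Av^2+S_1v+S_0,\qquad \delta=S_1^2-4AS_0 .
\]
According to the multiplicities of $v_1$ and $v_2$, the wave is periodic (both simple), an exponentially decaying solitary wave (double and simple), a kink (both double), or an algebraically decaying solitary wave (triple and simple).

For a periodic wave let $L$ be the least period and $X_N=\R/NL\mathbb Z$. If $\delta<0$, then $P$ has a non-real root $v_3$. Let $\vartheta\in(0,\pi)$ be the angle at $v_3$ of the triangle $v_1v_2v_3$, and put
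\[
k=\sin(\vartheta/2).
\]
With the complete elliptic integrals $K=K(k)$ and $E=E(k)$, define
\begin{equation}\label{Sigma}
\Sigma(k)=\int_0^\infty\frac{\max(2E-K-Kt^2,\,0)}{\sqrt{(1-t^2)^2+4k^2t^2}}\,dt .
\end{equation}
Let $k_1\approx0.909$ be the root of $2E=K$. Since $K$ increases and $E$ decreases, $\Sigma$ decreases strictly from $\pi/2$ to $0$ on $(0,k_1]$, and it vanishes for $k\ge k_1$. For $N\ge2$ define $k_N$ by
\[
\Sigma(k_N)=\frac\pi2\Big(1-\frac1N\Big).
\]
Then $k_1>k_2>\cdots$ and $k_N\to0$.

We consider solutions with $w(0)=\Phi+h_0$, where $h_0\in H^\infty(X)$ and $X$ is $\R$ or $X_N$. The wave is \emph{stable in $H^j(X)$} if, whenever $\|h_0\|_{H^j}$ is small enough, the solution exists for all $t\geq0$ and
\begin{equation}\label{stab}
\inf_{x_0}\|w(t)-\Phi(\cdot+x_0)\|_{H^j(X)}\le C\|h_0\|_{H^j(X)} .
\end{equation}
It is \emph{unstable on $X_N$} if there are data $h_0$ tending to $0$ in every $H^j(X_N)$ whose solutions reach a fixed positive $L^2$ distance from the set of translates of $\Phi$. Our result is the following.

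\begin{theorem}
Let $a,b,c$ be real, and let $\Phi$ be a real, bounded, nonconstant travelling wave.

\emph{(i)} If $\Phi$ is periodic and $\delta\ge0$, it is stable in $H^2(X_N)$ for every $N$.

\emph{(ii)} If $\Phi$ is periodic and $\delta>0$, there are $\varepsilon_0,C>0$ depending only on the wave with the following property. Let $X$ be $\R$ or any $X_N$, and let $\|h_0\|_{H^2(X)}\le\varepsilon_0$. Then the solution is global, and for all $t\geq0$
\begin{equation}\label{unif}
\|w_x^2-W(w)\|_{L^2(X)}+\|w_{xx}-\tfrac12W'(w)\|_{L^2(X)}\le C\|h_0\|_{H^2(X)} .
\end{equation}
Moreover, for every bounded interval $J$,
\begin{equation}\label{loc}
\inf_{x_0}\|w(t)-\Phi(\cdot+x_0)\|_{H^2(J)}\le C'\|h_0\|_{H^2(X)},
\end{equation}
where $C'$ depends only on the wave and the length of $J$.

\emph{(iii)} If $\delta<0$, then $\Phi$ is stable in $H^2(X_N)$ when $k<k_N$, and unstable on $X_N$ when $k>k_N$.

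\emph{(iv)} Every kink and every exponentially decaying solitary wave is stable in $H^1(\R)$.
\end{theorem}

Thus a periodic wave is stable for all $N$ exactly when $P$ has no non-real root. Since $S>0$ on $(v_1,v_2)$ and $B=v_1v_2S_0$, the inequality $\delta<0$ forces $a>0$ and $b>0$. Conversely, for such $a,b$ every $k\in(0,1)$ occurs, because the only restriction on the roots is that their product is $B/A$, and they can be rescaled. Hence \emph{unstable periodic waves exist if and only if $a>0$ and $b>0$}.

The Theorem does not decide stability on $X_N$ when $k=k_N$, or the stability of the algebraic solitary wave.

\section{Conserved densities and reduction to Lam\'e's equation}

We write
\[
p=w_x,\qquad G=p^2-W(w),\qquad R=w_{xx}-\tfrac12W'(w),
\]
so that $G_x=2pR$. The sign $\equiv$ means equality up to the $x$-derivative of a smooth function of $(w,p)$. A density $\mathcal D$ is conserved if $\mathcal D_t=\mathcal J_x$, where $\mathcal J$ is a smooth function of $w$ and finitely many of its $x$-derivatives.

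\begin{lemma}\label{Lcons}
For $\eta\in\R$ put $\Gamma(w)=\frac12\ell+\eta-\frac43s$. The densities $e^{\pm w}$, $p^2+W$ and
\[
\mathcal F=w_{xx}^2+\tfrac14p^4+(W''+\Gamma-\tfrac32W)p^2+\tfrac14W'^2+\Gamma W-\tfrac34W^2
\]
are conserved.
\end{lemma}

\begin{proof}
We have $(e^w)_t=[e^w(w_{xx}-\frac12p^2)]_x+\frac32e^wUp$, and the last term is also an $x$-derivative. The density $e^{-w}$ is treated in the same way.

Next we use the known Miura map. Let $f=\alpha e^w+\beta e^{-w}$, where $\alpha^2=-A$ and $\beta^2=-B$. Then $f''=f$, $f^2=2\alpha\beta-U$ and $f'^2=-2\alpha\beta-U$. Substitution shows that $V=p+f$ solves
\[
V_t=V_{xxx}-\tfrac32V^2V_x+3\alpha\beta V_x .
\]
This equation conserves $V^2$ and $V_x^2+\frac14V^4$, also for complex $V$. Put
\[
\mathcal E=p^2-U,\qquad \mathcal H=w_{xx}^2+\tfrac14p^4-\tfrac52Up^2+\tfrac14U^2 .
\]
Then $V^2\equiv\mathcal E+2\alpha\beta$ and $V_x^2+\frac14V^4\equiv\mathcal H+\alpha\beta\mathcal E+AB$. So $\mathcal E$ and $\mathcal H$ are conserved, and so is $p^2+W=\mathcal E+\ell-2s$. Comparing the coefficients of $p^2$, $e^{\pm4w}$, $e^{\pm3w}$ and $e^{\pm2w}$, we find that $\mathcal F-\mathcal H-(\eta+\frac53s)\mathcal E$ is a linear combination of $1$, $e^w$ and $e^{-w}$.
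\end{proof}

From now on we work in the frame of the wave and write $w=\Phi+h$. Then
\begin{equation}\label{heq}
h_t=h_{xxx}+n(x,h,h_x),\qquad n(x,0,0)=0 .
\end{equation}
Here $n$ is smooth, and its derivatives are bounded when $(h,h_x)$ is bounded. The linearized operator is
\[
\mathcal A=\partial^3+M\partial+\tfrac32\,(U(\Phi))_x,\qquad M=\tfrac32U(\Phi)-\tfrac32\Phi'^2-s .
\]

\begin{lemma}\label{Lcauchy}
For $h_0\in H^\infty(X)$, Eq.~\eqref{heq} has a unique local solution in $H^\infty(X)$. It continues as long as $\|w\|_\infty+\|w_x\|_\infty+\|R\|_2$ stays bounded.
\end{lemma}

\begin{proof}
The operator $\partial^3$ is skew, so $\frac{d}{dt}\|h\|_{H^j}^2\le C_j(\|h\|_{H^3})\|h\|_{H^j}^2$ for $j\ge3$. The usual energy method \cite{BS} gives existence, uniqueness, and continuation while $\|h\|_{H^3}$ is bounded.

Assume the stated bound. Then $\frac d{dt}\|h\|_2^2\le C\|h\|_{H^1}^2$ and $\|h_{xx}\|_2\le\|R\|_2+C\|h\|_2$. So $\|h\|_{H^2}$ is bounded on finite time intervals. Put $h_j=\partial^jh$ and $\nu=\partial n/\partial h_x$. Differentiating \eqref{heq}, we get
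\begin{align*}
(\partial_t-\partial^3)h_2&=\nu h_3+O(|h|+|h_1|+|h_2|+h_2^2),\\
(\partial_t-\partial^3)h_3&=\nu h_4+3\nu_xh_3+O(|h|+|h_1|+|h_2|+|h_2|^3+|h_3|),\\
(\partial_t-\partial^3)\nu&=O\big(1+|h_2|^3+(1+|h_2|)|h_3|\big).
\end{align*}
Also $\int h_2^6\le C(1+\|h_3\|_2^2)$ by interpolation. Therefore, up to errors $O(1+\|h_3\|_2^2)$,
\[
\frac d{dt}\int h_3^2=5\int\nu_xh_3^2,\qquad \frac d{dt}\int\nu h_2^2=3\int\nu_xh_3^2 .
\]
Gronwall's inequality for $\int(h_3^2-\frac53\nu h_2^2)$ now bounds $\|h\|_{H^3}$.
\end{proof}

The next lemma contains two standard criteria. The first goes back to \cite{GSS}, and the second uses Grenier's method \cite{Gr}.

\begin{lemma}\label{Lcrit}
\emph{(a)} Let $\Lambda,Q_1,\dots,Q_d$ be smooth, conserved, translation invariant functionals on $\Phi+H^j$, with $\Lambda'(\Phi)=0$. Suppose that $\Lambda''(\Phi)$ is coercive in $H^j$ on the $L^2$-orthogonal complement of $\Phi',Q_1'(\Phi),\dots,Q_d'(\Phi)$. Then \eqref{stab} holds for small data as long as the solution exists.

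\emph{(b)} If $\mathcal A$ has an eigenvalue with positive real part on $X_N$, then $\Phi$ is unstable on $X_N$.
\end{lemma}

\begin{proof}
(a) For large $C$, the second variation of $\Lambda+C\sum(Q_i-Q_i(\Phi))^2$ is coercive on $\{\Phi'\}^\perp$. Near the orbit we can translate $w$ so that $w-\Phi\perp\Phi'$. Hence the excess of this conserved functional over its value at $\Phi$ is comparable to the squared distance from the orbit. A continuity argument gives \eqref{stab}.

(b) The operator $\mathcal A$ has compact resolvent, and the real parts of its eigenvalues are bounded above. Choose an eigenvalue $\lambda$ for which $\lambda_1=\RE\lambda$ exceeds half of their supremum. Let $\chi$ be an eigenfunction, real if $\lambda$ is real. For $j+l\ge2$ the number $j\lambda+l\bar\lambda$ lies in the resolvent set. So for any $d$ we can solve recursively for the smooth coefficients of a real function
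\[
\tilde h=\sum_{1\le j+l\le d}e^{(j\lambda+l\bar\lambda)t}\chi_{jl},\qquad \chi_{10}=\chi,\quad\chi_{01}=\bar\chi,
\]
which satisfies \eqref{heq} for $t\le0$ up to an error $O(e^{(d+1)\lambda_1t})$ in $H^3$.

Let $h$ be the solution that equals $\tilde h$ at $t=-t_*$. While $\|\tilde h\|_{H^4}\le1$ and $\|h-\tilde h\|_{H^3}\le1$, the energy estimate gives
\[
\tfrac d{dt}\|h-\tilde h\|_{H^3}\le C_0\|h-\tilde h\|_{H^3}+C_de^{(d+1)\lambda_1t},
\]
with $C_0$ independent of $d$. Fix $d$ with $(d+1)\lambda_1>C_0$. Then
\[
h=2\RE(e^{\lambda t}\chi)+O(e^{2\lambda_1t})\qquad\text{for }-t_*\le t\le t_0,
\]
where $t_0<0$ and the error bound do not depend on $t_*$. Since $\mathcal A\Phi'=0$, $\chi$ is not a multiple of $\Phi'$. Hence, for a suitable fixed and sufficiently negative $t$, the component of $h(t)$ orthogonal to $\Phi'$ has size comparable to $e^{\lambda_1t}$. The same is then true of the distance from the orbit. Let $t_*\to\infty$.
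\end{proof}

In the rest of this section $\Phi$ is periodic, $v(0)=v_1$ and $T=L/2$. Put
\begin{equation}\label{wp}
r=\frac{\Phi''}{\Phi'},\qquad \wp=r^2+U(\Phi)-\tfrac23s,\qquad \mathcal P=\partial^3-3\wp\partial-\tfrac32\wp' .
\end{equation}

\begin{lemma}\label{Llame}
\emph{(a)} $\wp$ is a Weierstrass function, possibly degenerate, with least real period $T$. It satisfies
\[
\wp'^2=4\Pi(\wp),\qquad \Pi(\eta)=(\eta-e_1)(\eta-e_2)(\eta-e_3),\qquad e_1+e_2+e_3=0,
\]
where $e_1=\wp(T/2)=\min_{\R}\wp$. If $\delta>0$, then $e_3<e_2<e_1$. If $\delta=0$, then $e_3=e_2<e_1$. If $\delta<0$, then $e_3=\bar e_2$ is not real and $|\arg(e_1-e_2)|=\vartheta$.

\emph{(b)} The kernel of $\mathcal P$ is spanned by $e^{j\Phi}/\Phi'$, $j=-1,0,1$.

\emph{(c)} There is a second order operator $\mathcal B$, with meromorphic $L$-periodic coefficients, such that $\mathcal A=\mathcal B(\partial-r)$ and $(\partial-r)\mathcal B=\mathcal P$.
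\end{lemma}

\begin{proof}
(a) By \eqref{WW}, the Schwarzian derivative of $v$ is
\[
\{v,x\}=\{\Phi,x\}-\tfrac12\Phi'^2=\tfrac12W''-\tfrac32r^2-\tfrac12W=-\tfrac32\wp .
\]
Weierstrass' substitution \cite[\S20.6]{WW},
\[
\wp_0=\frac{P'(v_1)}{4(v-v_1)}+\frac{P''(v_1)}{24},
\]
turns $v$ into a Weierstrass function $\wp_0$ of real period $L$. The M\"obius invariance of the Schwarzian and the duplication formula give
\[
\wp(x)=-\tfrac23\{\wp_0,x\}=(\wp_0''/\wp_0')^2-8\wp_0=4\wp_0(2x).
\]
So $e_1/4$ is the image of $v_2$ under the substitution, and $e_2/4$, $e_3/4$ are the images of the roots of $S$. Here we count roots at infinity when $\deg S<2$. The substitution maps $(v_1,v_2]$ onto $[e_1/4,\infty)$, which gives the ordering. When $\delta<0$, for a suitable labelling,
\[
e_1-e_2=\frac{P'(v_1)}{v_2-v_1}\cdot\frac{v_3-v_2}{v_3-v_1},\qquad P'(v_1)>0 .
\]

(b) Since $\{v,x\}=-\frac32\wp$, the functions $v'^{-1/2}$ and $vv'^{-1/2}$ solve $\zeta''=\frac34\wp\zeta$. Their three products therefore span $\ker\mathcal P$.

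(c) Let $\mathcal B=\partial^2+r\partial+b_0$ with $b_0=M+2r'+r^2$. The operators $\mathcal A$ and $\mathcal B(\partial-r)$ agree in the terms of positive order, and both annihilate $\Phi'$. So they are equal, and in particular $\frac32(U(\Phi))_x=-r''-rr'-rb_0$. Next,
\[
(\partial-r)\mathcal B=\partial^3+(M+3r')\partial+b_0'-rb_0 .
\]
From $r'=\frac12W''-r^2$ and \eqref{WW} we get $M+3r'=-3\wp$. Then
\[
b_0'-rb_0=(M+3r')'+\tfrac32(r^2+U(\Phi))_x=-\tfrac32\wp' .\qedhere
\]
\end{proof}

We also recall Hermite's solution of Lam\'e's equation \cite[Ch.~23]{WW}. For constants $\eta$ and $\Omega$, let
\begin{equation}\label{psi}
\frac{\psi'}{\psi}=\frac{\wp'/2+\Omega}{\wp-\eta}.\qquad\text{Then}\qquad
\frac{\psi''}\psi=2\wp+\eta+\frac{\Omega^2-\Pi(\eta)}{(\wp-\eta)^2},
\end{equation}
as one sees by expanding $\Pi(\eta)$ about $\wp$. If $\Omega^2=\Pi(\eta)$, the residues of $\psi'/\psi$ are integers, so $\psi$ is meromorphic. In that case
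\begin{equation}\label{lame}
\psi''=(2\wp+\eta)\psi,\qquad \mathcal P\psi=\tfrac12\wp'\psi-(\wp-\eta)\psi'=-\Omega\psi .
\end{equation}

The next lemma is the key to the nonlinear estimates. Let $\gamma$ be the closed curve $(\Phi,\Phi')$ in the $(w,p)$ plane.

\begin{lemma}\label{Lcal}
Let $\rho(w)$ and $\tau(w)$ be smooth near $[\ln v_1,\ln v_2]$ and satisfy
\begin{equation}\label{ric}
4\tau W-2\rho'W+\rho W'=\Gamma .
\end{equation}
Then near $\gamma$ there are a closed form $\alpha_1dw+\alpha_2dp$ and smooth functions $b_1,b_2$ of $(w,p)$ such that
\begin{equation}\label{cal}
\mathcal F+\alpha_1w_x+\alpha_2w_{xx}=R^2+2\rho RG+\tau G^2+G^2(b_1R+b_2G).
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
R^2+2\rho RG+\tau G^2\equiv{}&w_{xx}^2+(\tau-\tfrac23\rho')p^4+(W''+2\rho'W+\rho W'-2\tau W)p^2\\
&+\tfrac14W'^2+\rho WW'+\tau W^2 .
\end{align*}
Put $\epsilon=\tau-\frac23\rho'-\frac14$. By \eqref{ric}, the right side equals
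\[
\mathcal F+\epsilon\,(p^4-6Wp^2-3W^2).
\]

Suppose first that $\epsilon$ vanishes near $\ln v_1$ and $\ln v_2$. Near the rest of $\gamma$ the function $p_0=\operatorname{sgn}(p)\sqrt W$ is smooth, and
\[
p^4-6Wp^2-3W^2=\frac{p+3p_0}{(p+p_0)^3}\,G^3-8p_0^3\,p .
\]
The form $\epsilon p_0^3\,dw$ is smooth and closed near $\gamma$, so \eqref{cal} follows.

In general we use, for a smooth function $q(w)$, the identity
\[
(qpG^2)_x=4qWRG+(q'W+\tfrac12qW')G^2+G^2(5qR+q'G).
\]
It shows that the validity of \eqref{cal} is unaffected by the change
\begin{equation}\label{gauge}
\rho\mapsto\rho+2qW,\qquad \tau\mapsto\tau+q'W+\tfrac12qW' .
\end{equation}
This change preserves \eqref{ric} and replaces $\epsilon$ by $\epsilon-\frac13q'W-\frac56qW'$. Near each of the two simple zeros $w_j=\ln v_j$ of $W$ take
\[
q=3W^{-1}|W|^{-3/2}\int_{w_j}^w|W|^{3/2}\epsilon\,dw .
\]
This function is smooth across $w_j$, and it makes the new $\epsilon$ vanish there. Extending $q$ smoothly reduces the lemma to the first situation.
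\end{proof}

We now solve \eqref{ric}. For real $\eta<e_1$ put
\[
z(w)=\big[\tfrac14W'^2+(U-\tfrac23s-\eta)W\big]^{1/2},\qquad m=\frac{z(\Phi)}{\Phi'} .
\]
Then $m^2=\wp-\eta$, and $z$ is positive and analytic near $[\ln v_1,\ln v_2]$. Define
\begin{equation}\label{pair}
\rho=-\frac{z'}{2z},\qquad \tau=\rho^2+\frac{\Pi(\eta)W}{4z^4}.
\end{equation}
Formula \eqref{psi} with $\Omega=0$ gives
\begin{equation}\label{erm}
m''=(2\wp+\eta)m-\Pi(\eta)m^{-3}.
\end{equation}
On the other hand $m'/m=-2\rho\Phi'-r$, so
\[
m''/m=4\rho^2W-2\rho'W+\rho W'+2r^2-\tfrac12W'' .
\]
Since $2\wp+\eta-2r^2+\frac12W''=\Gamma$, the pair \eqref{pair} satisfies \eqref{ric} on the range of $\Phi$. By analyticity it satisfies \eqref{ric} near that range as well.

For $w=\Phi+h$ put
\[
g=\Phi'h'-\Phi''h,\qquad Y=g/z(\Phi).
\]
To first order in $h$ we have $G=2g$, $R=g'/\Phi'$ and $R+\rho G=mY'$. The integral of the closed form over $X_N$ does not change under small perturbations. So Lemma \ref{Lcal} shows that $\Phi$ is a critical point of $\int_{X_N}\mathcal F$, and that the quadratic term of this functional at $\Phi$ is
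\begin{equation}\label{Q}
\mathcal Q(Y)=\int_{X_N}\Big(m^2Y'^2+\frac{\Pi(\eta)}{m^2}Y^2\Big)dx .
\end{equation}

Let $\oint$ denote the integral over $X_N$ along a path passing slightly above the real poles. Suppose that $h$ is analytic and orthogonal to $e^{\Phi}$ and $e^{-\Phi}$. Since $mY=\Phi'(h/\Phi')'$, we have
\[
\oint mY\,\frac{e^{j\Phi}}{\Phi'}\,dx=-j\int_{X_N}e^{j\Phi}h\,dx=0,\qquad j=-1,0,1 .
\]
By Lemma \ref{Llame}(b), this means that
\begin{equation}\label{orth}
\oint mY\chi\,dx=0\qquad\text{for all }\chi\in\ker\mathcal P .
\end{equation}

\begin{lemma}\label{Lpos}
Suppose that, for some $\eta<e_1$, we have $\mathcal Q(Y)>0$ whenever $Y\neq0$ comes from a real analytic $h$ and satisfies \eqref{orth}. Then $\Phi$ is stable in $H^2(X_N)$.
\end{lemma}

\begin{proof}
As a form in $h$, $\mathcal Q$ is $\int h''^2$ plus lower order terms with analytic coefficients. So it attains its minimum on the unit $L^2$ sphere of $\{e^\Phi,e^{-\Phi},\Phi'\}^\perp$. The minimizer solves a linear ODE with analytic coefficients, so it is analytic. It has $Y\ne0$, because it is not a multiple of $\Phi'$. Hence the minimum is positive, and $\mathcal Q$ is coercive in $H^2$ on this subspace. Apply Lemma \ref{Lcrit}(a) with $\Lambda=\int\mathcal F$ and $Q_\pm=\int e^{\pm w}$. Lemma \ref{Lcauchy} gives global existence.
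\end{proof}

\section{Stability of the travelling wave solutions in each case}

We prove the Theorem by going through the configurations of the roots.

\medskip
\noindent\textbf{Case 1: $\Phi$ is periodic and $\delta>0$.}
Choose $\eta\in(e_3,e_2)$, so that $\Pi(\eta)>0$. Apply the change \eqref{gauge} with $q=\varepsilon W'$ to the pair \eqref{pair}. The new pair satisfies
\[
\tau-\rho^2=\tfrac12\varepsilon W'^2+W\Big(\frac{\Pi(\eta)}{4z^4}+O(\varepsilon)\Big).
\]
For small $\varepsilon>0$ this is positive on $[\ln v_1,\ln v_2]$, because $W$ and $W'$ have no common zero there.

Let $\mathcal D$ be the density \eqref{cal} for this pair. Let $\mathcal U$ be the component of $\{|G|<\varepsilon_1\}$ that contains $\gamma$. Since $\nabla G\ne0$ on $\gamma$, this is a thin annulus when $\varepsilon_1$ is small, and in it
\begin{equation}\label{equiv}
C^{-1}(R^2+G^2)\le\mathcal D\le C(R^2+G^2).
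\end{equation}
Closedness of the form gives
\[
(\alpha_1w_x+\alpha_2w_{xx})_t=(\alpha_1w_t+\alpha_2w_{xt})_x .
\]
So $\mathcal D$ is conserved while $(w,p)$ takes values in $\mathcal U$. On the wave $\mathcal D=0$, so its flux is constant there. Hence, for $X=\R$, the flux of the perturbed solution has the same limit at both ends. Thus $\int_X\mathcal D$ is constant in time for every $X$, and \eqref{equiv} gives \eqref{unif} while $(w,p)$ stays in $\mathcal U$.

Since $G_x=2pR$, Sobolev's inequality on intervals of length $L$ gives
\[
\|G\|_\infty\le C(\|G\|_2+\|R\|_2),
\]
with $C$ independent of $X$. So for small $\varepsilon_0$ the solution never reaches the boundary of $\mathcal U$. It is global by Lemma \ref{Lcauchy}.

At the left end of an interval $J$, the point $(w,p)$ is within $C\|G\|_\infty$ of $\gamma$. Compare $w_{xx}=\frac12W'(w)+R$ with the translate of $\Phi$ through the nearest point of $\gamma$. Gronwall's inequality in $x$ then gives \eqref{loc}. This proves (ii). Taking $J$ of length $NL$ proves (i) for $\delta>0$.

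\medskip
\noindent\textbf{Case 2: $\Phi$ is periodic and $\delta=0$.}
With $\mu=\pi/T$ we have $\wp=\mu^2/\sin^2\mu x-\mu^2/3$. Take $\eta=e_2=-\mu^2/3$. Then $m=\pm\mu/\sin\mu x$ and $\mathcal Q(Y)=\int m^2Y'^2$, which is positive unless $Y$ is constant. Direct substitution gives $\mathcal P\sin\mu x=0$. So \eqref{orth} with $\chi=1/m$ says that $\int Y=0$, which excludes nonzero constants. Lemma \ref{Lpos} completes the proof of (i).

\medskip
\noindent\textbf{Case 3: $\delta<0$.}
Let $\IM e_2>0$ and $H=|e_1-e_2|$. By Lemma \ref{Llame}(a), $\cos\vartheta=3e_1/(2H)$, so $k^2=\frac12-3e_1/(4H)$. Thus $k$ is the modulus in the standard formula \cite[\S18.9]{AS}
\[
\wp(x)=e_1+H\Big(\frac1{\SN^2(\sqrt Hx,k)}-\frac{1-k^2}{\DN^2(\sqrt Hx,k)}\Big),\qquad T=\frac{2K}{\sqrt H}.
\]
The two fractions in the bracket have mean values $1-E/K$ and $E/K$ along our path. Therefore
\begin{equation}\label{etastar}
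\eta_*:=\frac1{NL}\oint\wp\,dx=e_1+H\Big(1-\frac{2E}K\Big).
\end{equation}

For complex $\eta\notin[e_1,\infty)$ and $\Omega^2=\Pi(\eta)$, put
\[
I(\eta)=\int_0^T\frac{dx}{\wp-\eta},\qquad \Theta=\Omega I .
\]
The function $\sqrt{\wp-\eta}$ is odd about $0$ and even about $T/2$. Hence the solution \eqref{psi} satisfies
\begin{equation}\label{mult}
\psi(x+T)=-e^{\Theta}\psi(x).
\end{equation}
Integrating the identity
\[
\partial_\eta\frac{\Omega}{\wp-\eta}=\frac1{2\Omega}\Big[\wp-\eta-\frac12\Big(\frac{\wp'}{\wp-\eta}\Big)'\Big]
\]
over a period, we get
\begin{equation}\label{dTheta}
\frac{d\Theta}{d\eta}=\frac{T(\eta_*-\eta)}{2\Omega}.
\end{equation}

For real $\eta<e_1$ we have $\Pi(\eta)<0$. So $\Theta=\pm i\,\Xi(\eta)$, where $\Xi=|\Omega|I>0$, and
\[
\Xi'=\frac{T(\eta-\eta_*)}{2|\Omega|}.
\]
As $\eta\uparrow e_1$ we have $|\Omega|\sim H\sqrt{e_1-\eta}$. Since $\wp-e_1\sim H^2(x-T/2)^2$ near $T/2$, we also have $I\sim\pi/(H\sqrt{e_1-\eta})$. Hence $\Xi\to\pi$. The substitution $\eta=e_1-Ht^2$ gives
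\[
|\Omega|=H^{3/2}\,t\sqrt{(1-t^2)^2+4k^2t^2}.
\]
Integrating $\Xi'$ and using \eqref{Sigma} and \eqref{etastar}, we obtain
\begin{equation}\label{inf}
\inf_{\eta<e_1}\Xi(\eta)=\pi-2\Sigma(k).
\end{equation}

\smallskip
\emph{When $k<k_N$.} By \eqref{inf} we can fix $\eta<e_1$ with $\Xi(\eta)<\pi/N$. In the variable $\theta$ defined by $d\theta=|\Omega|m^{-2}dx$, formula \eqref{Q} becomes
\[
\mathcal Q(Y)=|\Omega|\int_0^{2N\Xi}(Y_\theta^2-Y^2)\,d\theta .
\]
The period $2N\Xi$ is less than $2\pi$. By Wirtinger's inequality, $\mathcal Q$ is positive definite on the hyperplane $\int Y\,d\theta=0$. It remains to show that the constraints \eqref{orth} remove the one negative direction.

For $j=2,3$ let
\[
Y_j=\Big(\frac{\wp-e_j}{\wp-\eta}\Big)^{1/2},\qquad \psi_j=mY_j,
\]
with the principal square root. The functions $Y_j$ are analytic, even and $T$-periodic, and $Y_3=\bar Y_2$ on $\R$. By \eqref{lame} with $\Omega=0$,
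\[
\psi_j''=(2\wp+e_j)\psi_j,\qquad \psi_j\in\ker\mathcal P .
\]
Extend $\mathcal Q$ to a complex bilinear form. Integration by parts and \eqref{erm} give
\[
\mathcal Q(Y,Y_j)=\oint mY\,(-\partial^2+2\wp+\eta)\psi_j\,dx=(\eta-e_j)\oint mY\psi_j\,dx .
\]
This formula has three consequences.
\begin{itemize}
\item If $Y$ satisfies \eqref{orth}, then $\mathcal Q(Y,Y_2)=\mathcal Q(Y,Y_3)=0$.
\item $\mathcal Q(Y_2,Y_3)=0$, because $\mathcal Q$ is symmetric and $e_2\ne e_3$.
\item $\mathcal Q(Y_2,Y_2)=NL(\eta-e_2)(\eta_*-e_2)\neq0$, because $\eta$ and $\eta_*$ are real.
\end{itemize}
Hence, for a suitable complex number $\zeta$, the real function $Y_*=\RE(\zeta Y_2)$ satisfies
\[
\mathcal Q(Y_*)=\tfrac12\RE\big(\zeta^2\mathcal Q(Y_2,Y_2)\big)<0 .
\]
Suppose that a real $Y\ne0$ satisfies \eqref{orth} and $\mathcal Q(Y)\le0$. It is $\mathcal Q$-orthogonal to $Y_*$, so $Y$ and $Y_*$ span a plane on which $\mathcal Q\le0$. This plane contains a nonzero element of the hyperplane above, which is a contradiction. By Lemma \ref{Lpos}, the wave is stable.

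\smallskip
\emph{When $k>k_N$.} It is enough to find $\eta$ such that $\psi$ is $NL$-periodic and $\RE\Omega\ne0$. By \eqref{mult} both signs of $\Omega$ then give periodic solutions, and we choose the sign with $\RE\Omega<0$. Put $\chi=\mathcal B\psi$. By Lemma \ref{Llame}(c) and \eqref{lame},
\[
(\partial-r)\chi=-\Omega\psi\ne0,\qquad \mathcal A\chi=-\Omega\chi .
\]
The meromorphic function $\chi$ has no real poles, since it solves an ODE whose coefficients are analytic on $\R$. So $-\Omega$ is an eigenvalue on $X_N$, and Lemma \ref{Lcrit}(b) applies.

The function $\Theta^2=\Pi I^2$ is holomorphic in the upper half-plane and vanishes at $e_2$. By \eqref{dTheta} it is continuous up to the real axis and tends to infinity as $\eta\to\infty$. Its boundary value is $-\Xi(\eta)^2$ for $\eta<e_1$. For $\eta\ge e_1$ we have
\begin{equation}\label{bdry}
\Theta=\pm i\pi\pm\int_{e_1}^\eta\frac{T(\eta_*-\eta')}{2\sqrt{\Pi(\eta')}}\,d\eta',
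\end{equation}
where the integral is real. Relation \eqref{mult} extends to these $\eta$ by continuity.

Let $N\ge2$. By \eqref{inf} and \eqref{bdry}, the boundary values of $\Theta^2$ avoid the segment $[-\pi^2/N^2,0]$. By the argument principle, every point of this segment is attained equally often in the open half-plane. The point $0$ is attained. So $\Theta=\pm i\pi/N$ for some $\eta$ with $\IM\eta>0$, and then $\psi$ is $NL$-periodic by \eqref{mult}. Moreover,
\[
\IM I=\IM\eta\int_0^T|\wp-\eta|^{-2}dx>0,
\]
so $\Omega=\Theta/I$ is not purely imaginary.

Let $N=1$. Then $\eta_*>e_1$ by \eqref{etastar}. The integral in \eqref{bdry} is positive at $\eta_*$ and tends to $-\infty$, so it vanishes at some $\eta>\eta_*$. There $\psi$ is $T$-periodic, and $\Omega$ is real and nonzero. This completes the proof of (iii).

\medskip
\noindent\textbf{Case 4: $v_1$ and $v_2$ are both double roots.}
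The function $W$ has double zeros at the two limits of $\Phi$. So $\Lambda=\int(w_x^2+W(w))$ and $\int\mathcal F$ are finite on $\Phi+H^\infty(\R)$. They are conserved, because their fluxes at $\pm\infty$ are the same as for the wave itself.

We have $\Lambda'(\Phi)=0$ and $\Lambda''(\Phi)=2\mathcal L$, where
\[
\mathcal L=-\partial^2+\tfrac12W''(\Phi).
\]
The essential spectrum of $\mathcal L$ has a positive lower bound, and the element $\Phi'$ of its kernel has no zeros. So $\mathcal L$ is coercive on $\{\Phi'\}^\perp$. Lemma \ref{Lcrit}(a) gives \eqref{stab} in $H^1$. With this bound, the conservation of $\int\mathcal F$ bounds $\|w_{xx}\|_2$. Lemma \ref{Lcauchy} then gives global existence.

\medskip
\noindent\textbf{Case 5: one of $v_1,v_2$ is double and the other is simple.}
Adding a constant to $w$ only rescales $A$ and $B$, so we may assume that $\Phi\to0$ at infinity. Then
\[
W=\omega(w)(\kappa-Ae^w-Be^{-w}),\qquad \omega(w)=e^w+e^{-w}-2,\qquad\kappa>A+B .
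\]
Equivalently, $P=(v-1)^2Z(v)$ with $Z=-Av^2+\kappa v-B$. The extreme value $v_*$ of $v$ is a simple root of $Z$. So
\[
\Delta:=\kappa^2-4AB=Z'(v_*)^2>0,
\]
and the even profile $\Phi$ depends smoothly on $\kappa$. The functional $Q=\int\omega(w)$ is conserved, and
\[
Q(\Phi)=2\int_1^{v_*}\frac{(v-1)\,dv}{v\sqrt Z}.
\]
Write this as an integral along a loop which starts at $1$, goes round $v_*$ and returns with the opposite sign of $\sqrt Z$. Differentiate under the integral sign and use
\[
\frac{v-1}{Z^{3/2}}=\frac2\Delta\,\frac d{dv}\,\frac{(\kappa-2A)v+\kappa-2B}{\sqrt Z}.
\]
The result is
\[
\frac{dQ(\Phi)}{d\kappa}=\frac{4\sqrt{\kappa-A-B}}{\kappa^2-4AB}>0 .
\]

Take $\Lambda$ and $\mathcal L$ as in Case 4. The essential spectrum of $\mathcal L$ starts at $\kappa-A-B>0$. Its kernel is spanned by $\Phi'$, which has one zero, so $\mathcal L$ has exactly one negative eigenvalue. Differentiating \eqref{prof} in $\kappa$ gives $\mathcal L\,\partial_\kappa\Phi=-\frac12\omega'(\Phi)$. Hence
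\[
\langle\mathcal L\,\partial_\kappa\Phi,\partial_\kappa\Phi\rangle=-\frac12\frac{dQ(\Phi)}{d\kappa}<0 .
\]
The subspace $\{\Phi',\omega'(\Phi)\}^\perp$ is $\mathcal L$-orthogonal to this negative direction and does not meet the kernel. So $\mathcal L$ is coercive on it, and Lemma \ref{Lcrit}(a) applies. Global existence follows as in Case 4. Cases 4 and 5 prove (iv), and the proof of the Theorem is complete.

\section{Conclusions}

The quartic that gives the form of a travelling wave of the CDF equation also gives its nonlinear stability. Kinks, exponentially decaying solitary waves and periodic waves with real roots are stable. A periodic wave with a non-real root is stable under perturbations of period $NL$ when the angle $\vartheta$ is less than $2\arcsin k_N$, and unstable when it is greater. These thresholds do not depend on $a$, $b$ or $c$.

The arguments above do not cover the equality $k=k_N$ or the algebraic solitary wave. For the trigonometric waves of Case 2 they give stability for each $N$, but no uniform estimate.

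\end{document}
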